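# Three Dehn twists, reduced triples, and ping-pong

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, up to isomorphism, only finitely many groups are generated by three Dehn twists about separating curves, as the curves and the surface vary. After a Nielsen reduction, and outside finitely many configurations, the only relations are the commutations of disjoint twists. This applies in particular to three Dehn twists in any braid group. For arbitrary curves, we prove that a reduced triple generates a free group as soon as each two of the curves meet at least seven times.

## 1. Introduction

Let $S$ be an oriented surface of finite type, and let $\mathrm{Mod}(S)$ be its mapping class group. By a *curve* we mean the isotopy class of a simple closed curve which bounds neither a disk nor a once punctured disk. We write $T_a$ for the Dehn twist about $a$, and $i(a,b)$ for the geometric intersection number.

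The group generated by two twists is well understood. Twists about distinct curves generate $\mathbf Z^2$ when $i(a,b)=0$, and satisfy the braid relation when $i(a,b)=1$. Ishida [Is] and Hamidi-Tehrani [HT] proved that they generate the free group $F_2$ when $i(a,b)\ge2$.

**1.1. The three twist problem.** Which groups are generated by three Dehn twists? This is recorded as an open question in [FM, §3.5.2]. The closest general result we know is due to Hamidi-Tehrani.

**Theorem [HT].** *Suppose that the curves in a finite family pairwise intersect, and that $6\,i(u,w)\le i(u,v)\,i(v,w)$ for any three distinct members. If the family has at least three members, then its twists freely generate a free group.*

Large intersection numbers alone do not give freeness. If $c=T_b(a)$ then $T_c$ is redundant, however large $i(a,b)$ is. The hypothesis above excludes this example, but it also excludes every triple in which one intersection number is large compared with the product of the other two.

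**1.2. Results and methods.** A *move* on a triple of curves replaces one of them by its image under a power of the twist about another. Moves do not change the group
$$\Gamma=\langle T_a,T_b,T_c\rangle .$$
We call a triple *reduced* if no move lowers the sum of its three intersection numbers. Every triple becomes reduced after finitely many moves, and separating curves stay separating.

**Main Theorem.** *There is a constant $C$, independent of $S$, with the following property. Let $(a,b,c)$ be a reduced triple of distinct separating curves, two of which meet at least $C$ times. Then $\Gamma$ is presented by the three twists, with one commutation relation for each disjoint pair. Thus $\Gamma$ is $F_3$, $\mathbf Z^2*\mathbf Z$, or $\mathbf Z\times F_2$.*

*Moreover, as $S$ varies, the groups generated by three twists about separating curves fall into finitely many isomorphism classes.*

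Every curve on a punctured disk separates, so the theorem covers all triples of Dehn twists in braid groups. For curves which need not separate, we prove the following.

**Freeness Theorem.** *A reduced triple of curves freely generates $F_3$ in each of these cases.*

1. *All three intersection numbers are at least $7$.*
2. *All three are at least $4$, and one is at least $1200$.*

We do not determine the finitely many exceptions in the Main Theorem. Some exceptions to the presentation do occur, as the lantern relation shows. Nor do we prove the finiteness statement for nonseparating curves.

Our method is to eliminate the curve $b$ opposite the largest intersection number. We play ping-pong with the two infinite families $T_b^n(a)$ and $T_b^n(c)$. In this game a large value of $i(a,c)$ is an advantage. One case escapes it: $i(a,b)=2$, with the other two numbers large and comparable. There we keep track of the arcs in which a curve crosses the four-holed sphere filled by $a$ and $b$.

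**1.3. Overview.** Section 2 contains background. Section 3 proves the first case of the Freeness Theorem. Section 4 treats twists of opposite signs about disjoint curves. Section 5 sets up the main ping-pong game, and Section 6 handles the case which escapes it. Section 7 assembles the Main Theorem.

*Suggested reading.* The Freeness Theorem needs only §§2.1–2.3, Section 3, §§5.1–5.2 and the first case of §5.4.

**1.4. Related results.** Humphries [Hu] gave a criterion for freeness which restricts the complementary regions of the curves. Koberda [K] proved that sufficiently high powers of distinct twists generate a right-angled Artin group. Here all the exponents are $1$. Our moves are Nielsen moves, and Lemma 3.1 is the criterion of [HT], stated for infinite families. Lemma 4.1 is a variant of Ivanov's inequality for multitwists of mixed sign [Iv]. We need a version which gives information for exponents $\pm1$.

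## 2. Background

**2.1. The twist inequality.** Let $M=\prod T_{\gamma_j}^{n_j}$, where the $\gamma_j$ are disjoint and the $n_j$ have the same sign. For any curves $w,u$, [FM, Proposition 3.4] says
$$\Big|\,i(Mw,u)-\sum|n_j|\,i(w,\gamma_j)\,i(u,\gamma_j)\Big|\le i(w,u).$$
Applying this also to $M^{-1}$ and $Mw$, we see that
$$i(Mw,u),\qquad i(w,u),\qquad \sum|n_j|\,i(w,\gamma_j)\,i(u,\gamma_j) \tag{1}$$
satisfy all three triangle inequalities.

**2.2. Reduced triples.** We label a reduced triple so that
$$x=i(a,b)\ \le\ y=i(b,c)\ \le\ z=i(a,c).$$
Define $a_l=T_b^l(a)$, $c_m=T_b^m(c)$ and $\beta(w)=i(w,b)$. Since the triple is reduced,
$$i(a_l,c_m)\ge z\qquad\text{for all } l,m. \tag{2}$$
By (1), for every curve $w$, the numbers
$$i(w,a_l),\qquad i(w,a_n),\qquad |l-n|\,x\,\beta(w) \tag{3}$$
satisfy the triangle inequalities. In particular $i(a_l,a_n)=|l-n|x^2$. The same statements hold with $(c,y)$ in place of $(a,x)$.

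**2.3. Elimination.** Let $G$ be the abstract group on generators $T_a,T_b,T_c$, with no relation if $x>0$ and with the single relation $[T_a,T_b]=1$ if $x=0$.

**Lemma 2.1.** *If the map $G\to\Gamma$ is injective on a nonabelian normal subgroup $N$, then it is injective.*

*Proof.* The kernel meets $N$ trivially, so it commutes with $N$. But in $F_3$ and in $\mathbf Z^2*\mathbf Z$, every nontrivial element has abelian centralizer. ∎

We use two normal subgroups.

- The kernel of the exponent sum in $T_b$ is $K_a*K_c$. Here $K_c$ is free on the $T_{c_m}$, and $K_a$ is free on the $T_{a_l}$. When $x=0$ we have instead $K_a=\langle T_a\rangle$.
- When $x=0$, the normal closure of $T_c$ is free on the conjugates of $T_c$ by $\langle T_a,T_b\rangle=\mathbf Z^2$.

**2.4. The four-holed sphere.** Suppose that $a$ and $b$ are separating and meet twice. The crossings have opposite signs, so a neighborhood $Y$ of $a\cup b$ is a four-holed sphere. None of its boundary components $\delta_1,\dots,\delta_4$ bounds a disk, since there are no bigons. They may be peripheral in $S$, which does no harm.

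The nonperipheral curves $\gamma_s$ in $Y$ are indexed by *slopes*, that is, by primitive vectors $s\in\mathbf Z^2$ up to sign. We choose coordinates so that $a$ and $b$ have slopes $(1,0)$ and $(0,1)$, and so that the twists act on slopes by
$$T_a=\begin{pmatrix}1&2\\0&1\end{pmatrix},\qquad T_b=\begin{pmatrix}1&0\\-2&1\end{pmatrix}.$$
This identifies the free group $H=\langle T_a,T_b\rangle$ with the level two subgroup of $\mathrm{PSL}_2(\mathbf Z)$. Its orbits on slopes are the three nonzero classes mod $2$.

Put a curve $w$ in minimal position with $\partial Y$. We call the components of $w\cap Y$ the *pieces* of $w$. A curve parallel to $\partial Y$ is taken to have no pieces. Each piece has a slope, namely that of the curve $\gamma_s$ which it misses. We give a piece *weight* $\omega=1$ if it joins two different boundary components, and $\omega=2$ otherwise. Writing $\wedge$ for the determinant, we have the usual formula
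$$i(w,\gamma_s)=\sum\omega\,|v\wedge s|, \tag{4}$$
summed over the pieces of $w$, with slopes $v$ and weights $\omega$.

**Lemma 2.2.** *Summing over the pieces of $w$ and of $u$, we have*
$$i(w,u)\ge\sum\omega\omega'\max\big(0,\tfrac12|v\wedge v'|-1\big).$$
*In particular, any two pieces of one curve satisfy $|v\wedge v'|\le2$.*

*Proof.* Put $w$, $u$ and $\partial Y$ in pairwise minimal position. Collapse each $\delta_j$ to a point, and take the torus which double covers the resulting sphere, branched at these four points. A piece of weight $\omega$ and slope $v$ lifts to $\omega$ simple loops of class $\pm v$. Each loop passes through at most two branch points. Loops of classes $v$ and $v'$ therefore meet at least $|v\wedge v'|-2$ times away from the branch points. Now divide by two. ∎

Let $(g,s)$ be a basis of $\mathbf Z^2$, and write the slopes of the pieces of $w$ as $v_1g+v_2s$. By Lemma 2.2, the ratios $v_2/v_1$ with $v_1\neq0$ lie in an interval of length $2$. Hence they all lie within $2$ of a single even integer $2j$. If $\mu$ is the total weight of the pieces of slope $s$, then (4) gives
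$$i(w,\gamma_{g+2js})\le\mu+2\,i(w,\gamma_s). \tag{5}$$

## 3. The freeness proof: Large intersection numbers

**3.1. A freeness criterion.**

**Lemma 3.1.** *Suppose that an indexed family of at least three curves has all pairwise intersection numbers at least $2$. Suppose also that $6\,i(u,w)\le i(u,v)\,i(v,w)$ for any three distinct members. Then its twists freely generate a free group.*

*Proof.* Let $g=T_{\gamma_r}^{n_r}\cdots T_{\gamma_1}^{n_1}$ be a nontrivial reduced word. Choose a member $\gamma_0$ other than $\gamma_1$ and $\gamma_r$. Set $w_0=\gamma_0$ and $\lambda_0=1$, and define
$$w_j=T_{\gamma_j}^{n_j}(w_{j-1}),\qquad\lambda_j=|n_j|\,i(w_{j-1},\gamma_j).$$
Note that $i(w_j,\gamma_j)\le\lambda_j$. We claim that $\lambda_j>0$ and that
$$|i(w_j,u)-\lambda_j\,i(\gamma_j,u)|\le\tfrac12\lambda_j\,i(\gamma_j,u)$$
for every member $u\ne\gamma_j$.

This is clear for $j=0$. If it holds for $j-1$, then $\lambda_j\ge\frac12\lambda_{j-1}\,i(\gamma_{j-1},\gamma_j)>0$. By (1), it is enough to show that
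$$i(w_{j-1},u)\le\tfrac14\lambda_{j-1}\,i(\gamma_{j-1},\gamma_j)\,i(\gamma_j,u).$$
The left side is at most $\lambda_{j-1}$ if $u=\gamma_{j-1}$, and at most $\frac32\lambda_{j-1}\,i(\gamma_{j-1},u)$ otherwise. The two hypotheses settle these two cases.

Taking $j=r$ and $u=\gamma_0$, we get $i(g\gamma_0,\gamma_0)>0$. Hence $g\ne1$. ∎

**3.2. Proof of the Freeness Theorem, Case 1.** On the family of all $a_l$ and $c_m$, define
$$\rho(u,v)=\frac{i(u,v)}{\beta(u)\beta(v)}.$$
Then $\rho(a_l,a_n)=\rho(c_l,c_n)=|l-n|$, and (2) gives $\rho(a_l,c_m)\ge z/(xy)\ge1/x$. Among any three members, two carry the same letter. So (3) shows that $\rho$ satisfies the triangle inequality.

Let $u,v,w$ be distinct members, and set $\rho_1=\rho(u,v)$ and $\rho_2=\rho(v,w)$. Both numbers are at least $1/x$. Their sum is at least $1$, again because two of the members carry the same letter. Therefore
$$\frac{i(u,w)}{i(u,v)\,i(v,w)}=\frac{\rho(u,w)}{\beta(v)^2\rho_1\rho_2}\le\frac1{x^2}\Big(\frac1{\rho_1}+\frac1{\rho_2}\Big)\le\frac1{x^2}\Big(x+\frac x{x-1}\Big)=\frac1{x-1}.$$
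For $x\ge7$, Lemma 3.1 shows that $K_a*K_c$ injects into $\Gamma$. Lemma 2.1 finishes the proof. ∎

## 4. Disjoint curves

In this section $a$ and $b$ are distinct, disjoint, separating curves, and $y>0$. Note that $y$ is even.

**4.1. Twists of opposite signs.**

**Lemma 4.1 (the cancellation lemma).** *Suppose that $w$ and $u$ both cross $b$. For all integers $n,m$,*
$$i(T_a^nT_b^mw,u)\ge|n|\,i(w,a)\,i(u,a)-i(w,u)-E,$$
*where $E\le\beta(w)\beta(u)$. If $w=u=c$, then $E\le y(y+1)/2$.*

*Proof.* Put all the curves in pairwise minimal position, using parallel copies if $w=u$. Perform the twists in thin annuli $A$ and $B$ which miss $w\cap u$. Let $g=T_a^nT_b^m$, and let $\Sigma$ be the side of $B$ which contains $A$. In $\Sigma$, the curves $gw$ and $u$ have $|n|\,i(w,a)\,i(u,a)$ *new* crossings, which lie in $A$. They also have at most $i(w,u)$ *old* crossings.

In the universal cover $\tilde\Sigma$, consider a pair consisting of a lifted arc of $gw$ and a lifted arc of $u$. Orient the two arcs so that they cross their common lifts of $a$ in the same direction. All their new crossings then have the same sign. Their algebraic intersection number $e$ is $0$ or $\pm1$. Hence
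$$\#\text{new}\le\#\text{old}+|e|.$$
We sum this over the orbits of pairs which have a new crossing. Let $E$ be the number of these orbits in which the two arcs have ends on a common boundary line.

Consider any other pair, with $|e|=1$. Its four ends lie on four different lifts of $b$, so it extends to a pair of lifts of $gw$ and $u$ which are linked at infinity. These two lifts meet no other lift of $\Sigma$ in common. Thus there are at most $i(gw,u)$ such orbits. This proves the inequality, and it remains to bound $E$.

Fix an end of $gw\cap\Sigma$ and an end of $u\cap\Sigma$. Lift the first to a boundary line. The stabilizer of this line permutes the lifts of the second end transitively, and it permutes the lifts of $a$ freely. Two arcs leaving the line can have a new crossing only if the first lift of $a$ which they meet is the same. So each pair of ends contributes at most one orbit, and $E\le\beta(w)\beta(u)$.

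Now let $w=u=c$. Suppose that two different ends of $c\cap\Sigma$ have lifts which run to the same first lift $\tilde A$ of $A$. They give two pairs, according to which arc is twisted. In one of these pairs the twist moves the twisted arc away from the other arc. Then the arcs do not cross in $\tilde A$, and they leave it more than one period apart.

These two arcs cannot run to a common next lift $\tilde A'$. If they did, they would bound a disk between $\tilde A$ and $\tilde A'$. A translate of one of them by the stabilizer of $\tilde A$ would be trapped in this disk, and would also end on $\tilde A'$. But this stabilizer moves $\tilde A'$.

So this pair has no new crossing. Hence $E\le\binom y2+y$. ∎

**4.2. An application.**

**Lemma 4.2.** *If $x=0$ and $y\ge32$, then $G\to\Gamma$ is an isomorphism.*

*Proof.* For $g=T_a^nT_b^m\ne1$, define
$$F(g)=i(gc,c),\qquad N(g)=|n|z^2+|m|y^2 .$$
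By (1), $F\le N$ and $|m|y^2\le F+|n|z^2$. If $n\neq0$, the cancellation lemma gives $F\ge|n|z^2-\frac34y^2\ge\frac14|n|z^2$. So $y^2\le N\le9F$ in all cases. When $g$, $h$ and $gh$ are nontrivial,
$$F(gh)\le N(g)+N(h)\le\frac{2N(g)N(h)}{y^2}\le\frac{162}{y^2}F(g)F(h)\le\frac16F(g)F(h).$$
Apply Lemma 3.1 to the family $\{gc: g\in\mathbf Z^2\}$, and then apply Lemma 2.1. ∎

## 5. The ping-pong game

**5.1. The two positions.** Suppose $x>0$. We say that a curve $w$ is *$\varepsilon$-ready for $a$* if, for all $l$ and $m$,
$$i(w,a_l)>0,\qquad\beta(w)\le\varepsilon x\,i(w,a_l),\qquad i(w,c_m)\le2\varepsilon\,i(w,a_l)\,i(a_l,c_m).$$
We say that $w$ is *$\kappa$-close to $a$* if $\beta(w)>0$ and there is some $l$ such that, for all $m$,
$$x\,i(w,a_l)\le4\beta(w),\qquad x\,i(w,c_m)\ge\kappa\,\beta(w)\,i(a_l,c_m).$$

Interchanging $(a,x)$ with $(c,y)$ gives the corresponding notions for $c$. For instance, $c$ is $1$-close to $c$. The next three lemmas use only (2), (3) and $z\ge\max(x,y)$, so they also hold after this interchange.

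**Lemma 5.1 (the transfer lemma).** *Let $x,y>0$. If $w$ is $\kappa$-close to $a$, then $w$ is $\varepsilon$-ready for $c$, where*
$$\varepsilon=\frac1\kappa\Big(\frac x{yz}+\frac2{z^2}\Big).$$

*Proof.* We have $x\,i(w,c_m)\ge\kappa z\beta(w)>0$, which gives the first two conditions. For the third, fix $n$ and $m$, and set $P=i(a_l,c_m)$ and $P'=i(a_n,c_m)$. By (3), $|n-l|xy\le P+P'$. Using (3) again, and then (2),
$$x\,i(w,a_n)\le\beta(w)\big(4+|n-l|x^2\big)\le\beta(w)PP'\Big(\frac4{z^2}+\frac{2x}{yz}\Big)\le2\varepsilon x\,i(w,c_m)P'. \qquad ∎$$

**5.2. Curves which meet at least four times.**

**Lemma 5.2.** *Let $h\in K_a$ be nontrivial, and let $w$ be $\varepsilon$-ready for $a$.*

1. *If $x\ge4$ and $\varepsilon=1/3$, then $hw$ is $\frac1{11}$-close to $a$.*
2. *If $x\ge100$ and $\varepsilon=1/100$, then $hw$ is $\frac9{10}$-close to $a$.*

*Proof.* Write $h=T_{a_{l_r}}^{n_r}\cdots T_{a_{l_1}}^{n_1}$, with $n_j\neq0$ and $D_j=|l_{j+1}-l_j|\ge1$. Let $w_j$ be the image of $w$ under the first $j$ syllables. Set $\lambda_j=|n_j|\,i(w_{j-1},a_{l_j})$, so that $i(w_j,a_{l_j})\le\lambda_j$.

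We show by induction that $\beta(w_{j-1})\le\varepsilon x\lambda_j$. For $j=1$ this is part of the hypothesis, as is $\lambda_1>0$. If it holds for $j$, then (1) gives
$$(1-\varepsilon)x\lambda_j\le\beta(w_j)\le(1+\varepsilon)x\lambda_j. \tag{6}$$
By (3),
$$\lambda_{j+1}\ge D_jx\,\beta(w_j)-\lambda_j\ge\big(\tfrac23x^2-1\big)D_j\lambda_j\ge\tfrac35x^2D_j\lambda_j. \tag{7}$$
Together, (6) and (7) give $\beta(w_j)\le\frac{20}{9x^2}\,x\lambda_{j+1}\le\varepsilon x\lambda_{j+1}$. This completes the induction.

We take $l=l_r$. By (6), $\beta(hw)>0$ and $x\,i(hw,a_l)\le\frac32\beta(hw)$.

Now fix $m$, and set $t_j=\lambda_j\,i(a_{l_j},c_m)$. Readiness gives $i(w,c_m)\le2\varepsilon t_1$. Repeated use of (1) gives
$$i(hw,c_m)\ge t_r-\sum_{j<r}t_j-2\varepsilon t_1. \tag{8}$$
By (3), and because $y\le i(a_l,c_m)$,
$$i(a_{l_j},c_m)\le i(a_l,c_m)\big(1+x(D_j+\dots+D_{r-1})\big).$$
Combining this with (7), we get
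$$\frac{t_{r-s}}{t_r}\le e_s:=\frac{1+xs}{(0.6x^2)^s}.$$

In the first case, $e_1<0.521$, $e_2<0.1$ and $\sum_{s\ge1}e_s<0.64$. The amount subtracted in (8) is at most $\frac23t_r$ when $r=1$, at most $0.87t_r$ when $r=2$, and at most $0.71t_r$ when $r\ge3$. Thus $i(hw,c_m)\ge t_r/8$. By (6), we may take $\kappa=3/32>1/11$.

In the second case, $\sum_{s\geq 1} e_s<0.02$. Thus $i(hw,c_m)\ge0.96t_r$, and we may take $\kappa=0.96/1.01>9/10$. ∎

**5.3. Curves which meet twice.**

**Lemma 5.3.** *Suppose that $a$ and $b$ are separating, that $x=2$, and that $z\ge50y$. If $h\in K_a$ is nontrivial and $w$ is $\frac1{100}$-ready for $a$, then $hw$ is $\frac1{11}$-close to $a$.*

*Proof.* We use §2.4. The slopes of the $a_l$ are the vectors $(1,2j)$. Let $p$ be the first coordinate of $h(0,1)$. It is even. It is also nonzero, because the stabilizer $\langle T_b\rangle$ of $(0,1)$ meets $K_a$ trivially.

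Suppose first that $|p|=2$. Then $h(0,1)=T_b^lT_a^{\pm1}(0,1)$ for some $l$, and since $h\in K_a$ we get $h=T_{a_l}^{\pm1}$. Put $\lambda=i(w,a_l)=i(hw,a_l)$. By (1),
$$1.98\lambda\le\beta(hw)\le2.02\lambda,\qquad i(hw,c_m)\ge0.98\lambda\,i(a_l,c_m).$$
This proves the lemma in this case.

Suppose now that $|p|\ge4$. Let $\mu$ be the weight of the pieces of $w$ of slope $(0,1)$. Readiness and (5) give $\mu>0$ and $50\beta(w)\le\mu+2\beta(w)$. So the total weight of $w$ is at most $\mu+\beta(w)\le\frac{49}{48}\mu$. Since $\beta(hw)\ge4\mu$, the total weight of $hw$ is at most $0.256\,\beta(hw)$.

By Lemma 2.2, $hw$ has no piece of slope $(0,1)$. Choose $l$ for $hw$ as in (5). Then $i(hw,a_l)\le2\beta(hw)$, which is the first inequality we need.

Fix $m$ and let $U=i(a_l,c_m)\ge50y$. The total weight of $c_m$ is at most $U+y\le1.02U$. If $s$ is the slope of $a_l$, then every slope of $hw$ has the form $v=v_1\big(s+\theta\,(0,1)\big)$ with $|\theta|\le2$. Summing over the pieces of $c_m$, we get
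$$\sum\omega'|v\wedge v'|\ge|v_1|(U-2y)\ge0.96\,|v_1|\,U.$$
Now we sum over the pieces of $hw$ and apply Lemma 2.2:
$$i(hw,c_m)\ge(0.48-0.256\times1.02)\,\beta(hw)\,U\ge\tfrac15\beta(hw)\,U. \qquad ∎$$

**5.4. Playing the game.**

**Lemma 5.4.** *The map $G\to\Gamma$ is an isomorphism in each of these cases.*

1. *$x\ge4$ and $z\ge1200$.*
2. *The curves are separating, $x=2$, and $z\ge600y$.*
3. *The curves are distinct and separating, $x=0<y$, and $z\ge600y$.*

*Proof.* Every nontrivial element of $K_a*K_c$ is conjugate to an alternating word $g$ which begins and ends in $K_a$. By Lemma 2.1, it suffices to show that $i(gc,c)>0$. We start with $c$, which is $1$-close to $c$, and apply the syllables of $g$ in turn.

*Case 1.* Let $\kappa=9/10$ if $y\ge100$, and let $\kappa=1/11$ otherwise. We have $y/(xz)\le1/4$ in the first instance, and $y/(xz)\le1/48$ in the second. By the transfer lemma, a curve which is $\kappa$-close to $c$ is $\frac13$-ready for $a$. By Lemma 5.2, a syllable from $K_a$ makes it $\frac1{11}$-close to $a$. Since
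$$11\Big(\frac1{1200}+\frac2{1200^2}\Big)<\frac1{100}, \tag{9}$$
it is then $\frac1{100}$-ready for $c$. By Lemma 5.2 again, a syllable from $K_c$ makes it $\kappa$-close to $c$. At the end $gc$ is $\frac1{11}$-close to $a$, and so it crosses $c$.

*Case 2.* Here $y=2$ or $y\ge4$. Both $x/(yz)$ and $y/(xz)$ are at most $1/1200$. By (9), a curve which is $\frac1{11}$-close to one of $a,c$ is $\frac1{100}$-ready for the other. Lemmas 5.2 and 5.3 let us conclude as in Case 1.

*Case 3.* Let $w$ be $\frac1{11}$-close to $c$, and put $\alpha=i(w,a)$. Then $0<\beta(w)\le11y\alpha/z$. Also, $i(w,c_l)\le4\beta(w)/y\le y\beta(w)$ for some $l$. Apply the cancellation lemma with $u=c_l$. For all $n\ne0$ and all $m$, we get
$$i(T_a^nw,c_m)\ge\alpha z-2y\beta(w)\ge\alpha z\Big(1-\frac{22y^2}{z^2}\Big)\ge\frac{\alpha z}2.$$
The twist $T_a^n$ changes neither $\alpha$ nor $\beta(w)$. Hence $T_a^nw$ is $\frac1{100}$-ready for $c$, and in particular it crosses $c$. By Lemma 5.2 or 5.3, a syllable from $K_c$ makes it $\frac1{11}$-close to $c$ again. ∎

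Case 1 completes the proof of the Freeness Theorem.

## 6. The freeness proof: Balanced case

In this section the curves are separating, $x=2$, and $z\le600y$. We use the notation of §2.4. All constants implied by the symbol $O(\cdot)$ are absolute. Our goal is the following result.

**Lemma 6.1.** *There is an absolute constant $y_0$ such that $G\to\Gamma$ is an isomorphism whenever $y\ge y_0$.*

**6.1. Stabilizers of slopes.** Call a slope *odd* if both its coordinates are odd. If $s$ is not odd, then $\gamma_s$ lies in the $H$-orbit of $a$ or $b$. In this case the stabilizer of $s$ in $H$ is generated by $T_{\gamma_s}$.

The stabilizer of $(1,1)$ is generated by $T_aT_b$. Let $T_\partial=T_{\delta_1}\cdots T_{\delta_4}$. By the lantern relation [FM, Proposition 5.1] and conjugation, the stabilizer of any odd slope $f$ is generated by
$$d=T_\partial\,T_{\gamma_f}^{-1}. \tag{10}$$
The slopes $g$ with $|g\wedge f|=1$ form a sequence $g_j=g_0+jf$. Let $\eta_j$ be the corresponding curves. With the right sign for $f$, we have
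$$T_{\eta_j}(\eta_{j+1})=\eta_{j-1},\qquad d=T_{\eta_j}T_{\eta_{j+1}} \tag{11}$$
for all $j$. It suffices to check this for $f=(1,1)$ and $g_0=(-1,0)$. The first equation is a matrix computation. It shows that the product in the second is independent of $j$, and at $j=0$ this product is $T_aT_b$.

**Lemma 6.2.** *If $s$ is not odd, then $i(c,\gamma_s)\ge y$. The total weight $W$ of $c$ satisfies $y/4\le W\le601y$.*

*Proof.* Let $u_1,u_2,\dots$ alternate between $a$ and $b$. Let $w_0=c$ and $w_j=T_{u_j}^{n_j}(w_{j-1})$, with $n_j\neq0$. Set $p_j=i(w_{j-1},u_j)$ for $j\geq 1$, and $p_0=i(c,u_2)$. By (1), $p_{j+1}+p_{j-1}\ge2p_j$. Since the triple is reduced, $p_2\ge p_0$. Hence $y\le p_1\le p_2\le\cdots$. Every number $i(c,\gamma_s)$, with $s$ not odd, occurs as such a $p_j$.

By (4), $W\le y+z\le601y$. For the lower bound, let $s$ be the slope of a piece of $c$. If $s$ is not odd, then $y\le i(c,\gamma_s)\le2W$ by Lemma 2.2. If $s$ is odd, then (5) gives a slope $g$, not odd, with $y\le i(c,\gamma_g)\le4W$. ∎

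For large $y$, it follows that the pieces of $c$ are arcs. They fall into at most six isotopy classes in $Y$.

**6.2. Copies of $c$.** Let $\partial(w)=\sum_ji(w,\delta_j)$. This number is $H$-invariant. Let $m_w(\alpha)$ be the number of arcs of $w$ in the class $\alpha$. For $\Lambda\ge1$, we call $w$ a *$\Lambda$-copy of $c$* if
$$i(w,c)\le\Lambda,\qquad\partial(w)\le\Lambda(\partial(c)+1),\qquad m_w(\alpha)\ge\Lambda(m_c(\alpha)-3)\ \text{ for all }\alpha.$$
These conditions imply
$$\sum_\alpha|m_w(\alpha)-\Lambda m_c(\alpha)|=O(\Lambda). \tag{12}$$

**Lemma 6.3 (the copy lemma).** *If $i(w,c)\ge\partial(w)>0$ and $n\ne0$, then $T_c^n(w)$ is a $\Lambda$-copy of $c$, with $\Lambda=|n|\,i(w,c)$.*

*Proof.* The first two conditions follow from (1). For the third, perform the twist in a thin annulus about $c$. At each point of $w\cap c$ this inserts a path running $|n|$ times around $c$. The resulting representative has at least $\Lambda m_c(\alpha)-\Lambda$ complete arcs of class $\alpha$.

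This representative crosses $\partial Y$ exactly $\Lambda\partial(c)+\partial(w)$ times. By (1), the minimal number of crossings is at least $\Lambda\partial(c)-\partial(w)$. So we reach minimal position by removing at most $\partial(w)\le\Lambda$ innermost bigons. Each removal destroys at most two essential arcs. ∎

**6.3. The main estimate.**

**Lemma 6.4.** *There is an absolute constant $\theta>0$ such that, for all large $y$,*
$$i(hw,c)\ge\theta\Lambda y^2$$
*for every $\Lambda$-copy $w$ of $c$ and every nontrivial $h\in H$.*

*Proof.* Let $s$ be a slope of largest weight in $c$. Its weight is at least $y/24$. Call a slope *heavy* if its weight in $c$ is at least $y/100$. By (12), a heavy slope has weight at least $\Lambda y/200$ in $w$. So Lemma 2.2 finishes the proof unless
$$|hv\wedge v'|\le2\qquad\text{for all heavy slopes }v,v'. \tag{13}$$
We assume (13). Every piece of $w$ or of $c$ has $|v\wedge s|\le2$, so (4) and (12) give
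$$i(w,\gamma_s)=\Lambda\,i(c,\gamma_s)+O(\Lambda). \tag{14}$$

*Case 1: $h$ is a power of $T_{\gamma_g}$, with $g$ not odd.* Lemma 6.2 gives $i(c,\gamma_g)\ge y$. Also, $i(w,\gamma_g)\ge\Lambda y/200$. This follows from (14) if $g=s$, and from the pieces of slope $s$ if $g\neq s$. By (1), $i(hw,c)\ge\Lambda y^2/200-\Lambda$.

From now on we assume that $h$ is not of this form.

*Case 2: $i(c,\gamma_s)\ge y/10$.* The slopes other than $s$ have total weight at least $y/20$. There are at most five of them, so one of them, $s'$, is heavy.

Suppose that $|s\wedge s'|=2$. Then $s$, $s'$, $hs$ and $hs'$ are all congruent mod $2$. By (13), each of $hs$ and $hs'$ is a combination of $s$ and $s'$ with coefficients in $\{0,\pm1\}$. By parity, exactly one coefficient is nonzero. So $h$ has finite order, which is impossible.

Hence $(s,s')$ is a basis. In this basis the matrix of $h$ is congruent to the identity mod $2$, and its entries have absolute value at most $2$. Since its determinant is $1$, one off-diagonal entry vanishes. So $h$ generates the stabilizer of one of the two slopes, say $f$. As we are not in Case 1, $f$ is odd and $h=d^{\pm1}$.

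Index the sequence in (11) so that $g_0$ is the other one of $s,s'$. Every slope of $w$ or of $c$ has the form $pf+qg_0$, with $|p|,|q|\le2$. It contributes its weight times $|p-jq|$ to the intersection number with $\eta_j$.

It follows that the numbers $N_j=i(c,\eta_j)$, for $j=2,3,4$, are $O(y)$ and form an arithmetic progression. The common difference is $i(c,\gamma_f)\ge y/100$. By (12), $i(w,\eta_j)=\Lambda N_j+O(\Lambda)$ for these $j$. Using (11), and (1) twice,
$$\begin{aligned}i(dw,c)=i(T_{\eta_4}w,T_{\eta_3}^{-1}c)&\ge i(w,\eta_3)N_3-i(w,\eta_4)N_2-i(w,c)\\&=\Lambda(N_3^2-N_2N_4)+O(\Lambda y)\\&=\Lambda\,i(c,\gamma_f)^2+O(\Lambda y).\end{aligned}$$
Interchanging $w$ and $c$ in this computation gives the same bound for $i(d^{-1}w,c)=i(dc,w)$.

*Case 3: $i(c,\gamma_s)<y/10$.* By Lemma 6.2, $s$ is odd. We use (10) and (11) with $f=s$. By (13), $|hs\wedge s|$ is $0$ or $2$. In the second instance, $hs$ is the slope $2g_j+s$ for some $j$, and this slope is the image of $s$ under $T_{\eta_j}$ or its inverse. Therefore
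$$h=T_{\eta_j}^\sigma d^m,\qquad\sigma\in\{0,\pm1\}.$$
If $\sigma m<0$, we use $T_{\eta_{j+1}}=T_{\eta_j}^{-1}d$ to reverse $\sigma$ and lower $|m|$ by one. So we can assume that $\sigma m\ge0$. As we are not in Case 1, $m\ne0$. By (10),
$$h=\big(T_{\eta_j}^\sigma T_\partial^m\big)\,T_{\gamma_s}^{-m}.$$
The first factor is a multitwist whose exponents have one sign. Applying (1) to each factor, we get
$$i(hw,c)\ge|m|\Big(\sum_k i(w,\delta_k)\,i(c,\delta_k)-i(w,\gamma_s)\,i(c,\gamma_s)\Big)-\Lambda .$$
We have $\partial(c)\ge W\ge y/4$. By (12) and the Cauchy–Schwarz inequality, the sum is at least $\Lambda y^2/64-O(\Lambda y)$. By (14), the subtracted product is at most $\Lambda y^2/100+O(\Lambda y)$. This gives the required bound. ∎

**6.4. Proof of Lemma 6.1.** Every nontrivial element of $G=H*\langle T_c\rangle$ is conjugate to a word
$$g=h_rT_c^{n_r}\cdots h_1T_c^{n_1}h_0,$$
with all $h_j\ne1$ and all $n_j\ne0$. If $w$ is a $\Lambda$-copy of $c$, then $0<\partial(w)=O(\Lambda y)$. So for large $y$, Lemma 6.4 gives
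$$i(h_jw,c)\ge\partial(w)=\partial(h_jw)>0.$$
By the copy lemma, the next power of $T_c$ produces another copy of $c$. We begin with $c$, which is a $1$-copy of itself, and we end with $i(gc,c)>0$. ∎

## 7. Proof of the Main Theorem

**7.1. The presentation.** Let $C=600\max(y_0,32)$. Consider a reduced triple of distinct separating curves, with $z\ge C$. The numbers $x,y,z$ are even.

- If $y=0$, then $T_b$ is central and has infinite order. The group $\langle T_a,T_c\rangle$ is $F_2$ by [Is], and so has trivial center. Hence $\Gamma=\mathbf Z\times F_2$.
- If $x=0<y$, then either $y\ge32$ or $z\ge600y$. Lemma 4.2 or Lemma 5.4 gives $\Gamma=\mathbf Z^2*\mathbf Z$.
- If $x=2$, then either $z\ge600y$, or else $z<600y$ and $y\ge y_0$. Lemma 5.4 or Lemma 6.1 gives $\Gamma=F_3$.
- If $x\ge4$, then Lemma 5.4 gives $\Gamma=F_3$.

**7.2. Finiteness.** It is enough to consider reduced triples. If two of the curves coincide, or if $y=0$, then $\Gamma$ is one of $\mathbf Z$, $\mathbf Z^2$, $\mathbf Z^3$, $F_2$ and $\mathbf Z\times F_2$. In view of §7.1, we may now assume that $0<y\le z<C$.

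In minimal position, $a\cup b\cup c$ is then a connected four-valent graph with fewer than $3C$ vertices. Let $R$ be a regular neighborhood of this graph, with all complementary disks filled in. There are finitely many possibilities for $(R;a,b,c)$ up to homeomorphism, independently of $S$.

The group $\Gamma$ is the image of $\langle T_a,T_b,T_c\rangle\subset\mathrm{Mod}(R)$ in $\mathrm{Mod}(S)$. By [FM, Theorem 3.18], the kernel of $\mathrm{Mod}(R)\to\mathrm{Mod}(S)$ is generated by elements of two kinds:

- twists about boundary components of $R$ which bound once punctured disks;
- products $T_\delta T_{\delta'}^{-1}$, where the boundary components $\delta$ and $\delta'$ cobound an annulus.

For each $R$ there are finitely many such kernels. Hence there are finitely many possibilities for $\Gamma$. ∎
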